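\documentclass{article}
\usepackage{amsmath,amssymb}

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}{\par\bigskip\noindent\refstepcounter{para}{\bf\thepara.} }
\newcommand{\pf}{\par\smallskip{\it Proof.} }

\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Tt}{\mathcal T}
\newcommand{\ch}{\mathrm{ch}}
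\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Admissible Sheaves on Reductive Lie Algebras:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Lusztig and Mirkovi\'c, three classes of sheaves on a
reductive Lie algebra coincide: character sheaves, Fourier transforms of
orbital sheaves, and constituents of sheaves induced from cuspidal ones.
We deduce this from the fact that every element of a Levi subalgebra can
be moved into the regular locus by a central translation. The proof needs
no stratification, no dimension estimates, no characteristic varieties,
and neither Braden's theorem nor the decomposition theorem.
\end{abstract}

\section*{Introduction}

This paper reproves the main result of~\cite{Mi} (theorem 5.3 there,
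together with theorem 3.4), which goes back to Lusztig~\cite{Lu3}. One
argument covers holonomic $D$-modules in characteristic zero and perverse
sheaves in characteristic $p$, under the usual conditions on $p$ listed
below.

\medskip

Section 1 identifies character sheaves with Fourier transforms of orbital
sheaves. The key step is in section 2. Let $\Aa$ be a character sheaf and
$\fl$ a Levi subalgebra. On the open set $\fl_r\subseteq\fl$ where
$\det(\ad x|\,\fg/\fl)\ne0$, parabolic restriction is an ordinary
pull-back, so there $\Res\Aa$ lives in degree zero. The support of each
cohomology sheaf of $\Res\Aa$ is stable under translation by the center of
$\fl$, and every coset of the center meets $\fl_r$. So $\Res\Aa$ lives in
degree zero everywhere (\ref{exact}). The main theorem (\ref{main}) follows
in section 3, by choosing a minimal parabolic with $\Res\Aa\neq0$. Section 4
is a complement. It shows that the same method gives the semisimplicity of
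restriction and induction, so that ``constituent'' in the theorem can be
replaced by ``direct summand''.

\medskip

Lusztig's proof depends on~\cite{Lu1,Lu2}. Mirkovi\'c introduces the Lusztig
strata and the auxiliary class of quasi-admissible sheaves. He then studies
how closures of strata meet a parabolic subalgebra, and recognizes the
resulting sheaf as cuspidal by a criterion on supports
\cite[4.7, 5.5--5.8]{Mi}. Zhou~\cite{Zh} carries this out in characteristic
$p$, using an induction in place of an irreducibility claim in
\cite[5.8]{Mi} which he could not verify. Sandvik~\cite{Sa} extends the
theory to modular coefficients. None of these steps occurs here.

The minimal parabolic argument is Harish-Chandra's, and Lusztig applies it to
sheaves in~\cite{Lu2}. Its cost is the exactness of restriction. For arbitrary
equivariant sheaves, exactness was proved by Gunningham~\cite{Gu} using
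singular supports, and by Bezrukavnikov and Yom Din~\cite{BY} using dimension
estimates for conjugacy classes and Braden's theorem. The closest earlier work
is Ginzburg's~\cite{Gi} on character sheaves on groups in characteristic zero
(see also the accounts in~\cite{LN,Zh}). The idea of controlling restriction
from the regular locus is his. The preliminary lemmas below are also known;
they are credited and proved where they appear. What we add is that on a Lie
algebra the passage from $\fl_r$ to $\fl$ needs only central translations.
It can therefore be made before anything is known about the structure of
character sheaves, and then it yields the theorem.

\subsection*{Notation.}

The ground field $\Bbbk$ is algebraically closed. A {\em sheaf} is a
holonomic $D$-module if $\operatorname{char}\Bbbk=0$, and a perverse
$\overline{\mathbb Q}_\ell$-sheaf otherwise. In the second case
``connection'' means a lisse perverse sheaf, and $\Oo_X$ is the constant one.
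For a connected group $A$ acting on $X$, the equivariant sheaves form the
heart $\fm_A(X)$ of the bounded equivariant derived category $D_A(X)$. We use
the standard functors, with their adjunctions and base change
(\cite{Bo,BBD,BL}). A {\em constituent} of a complex $\Kk$ is an irreducible
subquotient of some $H^n\Kk$. The support of $\Kk$ is the union of the
supports of its constituents.

For a map $f:X\to Y$ of smooth varieties put $f^\circ=f^![\dim Y-\dim X]$.
If $f$ is smooth, then $f^\circ$ is exact and
$\supp f^\circ\Kk=f^{-1}\supp\Kk$. The Fourier transform $\Ff$
(\cite{Br,KL}) is an exact equivalence. It is compatible with $\boxtimes$ and
with equivariance, and its square is the pull-back by $x\mapsto-x$. For a
linear map $f$ with transpose $f'$,
\[
\Ff\circ f_*\cong (f')^\circ\circ\Ff,\qquad
\Ff\circ f^\circ\cong f'_*\circ\Ff. \tag{F}
\]
An {\em exponential} on a vector space is the Fourier transform of an
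irreducible sheaf supported at a point. It is a connection of rank one.

\medskip

Let $G$ be a connected reductive group, and $P=L\ltimes U$ a parabolic
subgroup with a Levi decomposition; $P=G$ is allowed. Their Lie algebras are
$\fg$ and $\fp=\fl\oplus\fu$. We write $Z(\fl)$ for the center of $\fl$,
$\Nn_\fl\subseteq[\fl,\fl]$ for its nilpotent cone (a finite union of
$L$-orbits), and ${}^gx$ for the adjoint action. We use the following
properties of $\fg$ and of its Levi subalgebras.
\begin{itemize}
\item There is a non-degenerate invariant symmetric form. It identifies
$\fg^*$ with $\fg$, $\fl^*$ with $\fl$, and $\fp^*$ with $\fg/\fu$.
\item The Levi subalgebras are the centralizers of semisimple elements.
\item $\fg=Z(\fg)\oplus[\fg,\fg]$.
\end{itemize}
These always hold in characteristic zero, which is the setting of the
statements in~\cite{Mi}. In characteristic $p$ we assume them. They hold for
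large $p$ (see \cite[2.5, 2.6]{Le}), and they are also used in the notation
and in 4.4, 4.6 and 5.5 of~\cite{Mi}.

Forgetful functors are not written. The functor
$\Gamma_P^G:D_P(\fg)\to D_G(\fg)$ is the exact equivalence
$D_P(\fg)\cong D_G(G\times_P\fg)$ followed by the direct image under the
proper action map $G\times_P\fg\to\fg$. Thus
$\supp\Gamma_P^G\Kk\subseteq{}^G(\supp\Kk)$. The shift
$\Gamma_P^G[\dim G/P]$ is left adjoint to the forgetful functor, so
$\Gamma_P^G$ commutes with $\Ff$.

\section{Character sheaves and orbital sheaves}

\para We recall the definitions of \cite[3.1, 3.2]{Mi}. An irreducible sheaf
in $\fm_G(\fg)$ is {\em orbital} if one $G$-orbit is dense in its support.

Let $B$ be a Borel subgroup with Lie algebra $\fb=\fh\oplus\fn$. The maps
$j:\fb\hookrightarrow\fg$ and $q:\fg\to\fg/\fn$ are transposes of each other.
Let $\Pp$ be the class of sheaves in $\fm_B(\fb)$ supported in $\theta+\fn$
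for some finite $\theta\subseteq\fh$. Their Fourier transforms are the
{\em monodromic} sheaves in $\fm_B(\fg/\fn)$. A {\em character sheaf} is a
constituent of $\Gamma_B^G\,q^\circ\Mm$ for some monodromic $\Mm$.

\para\label{c} Fix a closed embedding $G\subseteq GL_N$, and let $c(x)$ be
the characteristic polynomial of the matrix $x\in\fg$. The function $c$ is
$G$-invariant, and
\[
c(x+y)=c(x)\qquad(x\in\fl,\ y\in\fu), \tag{1}
\]
because $\fu$ kills the composition factors of the $P$-module $\Bbbk^N$. Call
a complex on a subspace of $\fg$ {\em $c$-finite} if $c$ takes finitely many
values on its support.

Since $\fh$ is diagonalizable, $c$ has finite fibers on $\fh$. By (1), $\Pp$
therefore consists of the $c$-finite sheaves in $\fm_B(\fb)$. Also, a fiber of
$c$ on $\fg$ contains finitely many semisimple orbits, hence finitely many
orbits by the Jordan decomposition. An irreducible sheaf in $\fm_G(\fg)$ has
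irreducible support, so {\em it is orbital if and only if it is $c$-finite}.
The same holds on each Levi subalgebra, with the same function $c$.

\para\label{orb} {\bf Proposition} (\cite[3.4]{Mi}). An irreducible sheaf
$\Aa\in\fm_G(\fg)$ is a character sheaf if and only if $\Ff\Aa$ is orbital.

\pf By (F), $\Ff\,\Gamma_B^G\,q^\circ\cong\Gamma_B^G\,j_*\,\Ff$. So we must
show that the orbital sheaves are the constituents of the complexes
$\Gamma_B^Gj_*\Bb$ with $\Bb\in\Pp$. These complexes are $c$-finite, so their
constituents are orbital.

Conversely, let $\Ee$ be orbital, with dense orbit $O$. We use an adjunction
map over $O$, much as in~\cite{Sa}. The functor $j^!:D_G(\fg)\to D_B(\fb)$ has
a left adjoint, with counit
\[
\varepsilon:\ \Gamma_B^G\,j_*j^!\Ee\,[\dim G/B]\longrightarrow\Ee .
\]
As for any adjunction, $j^!\varepsilon$ has a section. Choose
$x\in O\cap\fb$ and put $\Phi=(x\hookrightarrow\fg)^![\dim O]$. This functor
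factors through $j^!$, so $\Phi(\varepsilon)$ has a section as well.

The source and target of $\varepsilon$ are $G$-equivariant complexes supported
in $\overline O$. On such complexes $\Phi$ is exact, because near $x$ their
cohomology sheaves are direct images of connections on $O$. Hence
$\Phi(H^0\varepsilon)=H^0\Phi(\varepsilon)$ maps onto $\Phi(\Ee)\ne0$. So
$H^0\varepsilon\neq0$, and $\Ee$ is a constituent of $\Gamma_B^Gj_*j^!\Ee$.
It is then a constituent of $\Gamma_B^Gj_*H^n(j^!\Ee)$ for some $n$, and
$H^n(j^!\Ee)$ is $c$-finite, so it lies in $\Pp$.

\para\label{center} {\bf Corollary} (compare \cite[5.6]{Mi}). A character
sheaf $\Aa$ on $\fg=Z(\fg)\oplus[\fg,\fg]$ has the form $\Ll\boxtimes\Bb$ with
$\Ll$ an exponential. In particular, its support is a union of cosets of
$Z(\fg)$.

\pf The two summands are orthogonal, and $G$ acts trivially on the first.
So the orbit closure $\supp\Ff\Aa$ lies in $s+[\fg,\fg]$ for some
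$s\in Z(\fg)$. By Kashiwara's equivalence $\Ff\Aa=\delta_s\boxtimes\Bb'$,
where $\delta_s$ is the irreducible sheaf supported at $s$. Now apply
$\Ff^{-1}$.

\para Let $D_G^\ch(\fg)\subseteq D_G(\fg)$ consist of the complexes all of
whose constituents are character sheaves. It is stable under truncations, and
its sheaves are stable under subquotients. By (\ref{c}) and (\ref{orb}), a
complex $\Kk$ belongs to it if and only if $\Ff\Kk$ is $c$-finite.

\section{Restriction and the regular locus}

\para {\bf Restriction and induction.} In terms of the maps
$\fg\stackrel{i}{\hookleftarrow}\fp\stackrel{\pi}{\to}\fl$ and the equivalence
$D_P(\fl)=D_L(\fl)$, set
\[
\Res_\fp^\fg=\pi_*\,i^!:D_G(\fg)\to D_L(\fl),\qquad
\Ind_\fp^\fg=\Gamma_P^G\,i_*\,\pi^\circ:D_L(\fl)\to D_G(\fg).
\]
Since $\pi^\circ=\pi^*[\dim G/P]$, induction is left adjoint to restriction.
If $\fq$ is a parabolic subalgebra of $\fl$, then $\pi^{-1}\fq=\fq+\fu$ is a
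parabolic subalgebra of $\fg$, and base change gives
\[
\Res_\fq^\fl\circ\Res_\fp^\fg\cong\Res_{\fq+\fu}^\fg. \tag{2}
\]

\para\label{four} {\bf Lemma} (compare \cite[4.2, 5.2]{Mi}). Both functors
commute with $\Ff$, and both preserve the subcategories $D^\ch$.

\pf The transposes of $i$ and $\pi$ are $i':\fg\to\fg/\fu$ and
$\pi':\fl\hookrightarrow\fg/\fu$, and their fiber product is $\fp$. The
embeddings $i$ and $\pi'$ have the same codimension. So (F) and base change
give
\[
\Ff\,\pi_*\,i^!\cong(\pi')^!\,i'_*\,\Ff\cong\pi_*\,i^!\,\Ff .
\]
Induction then commutes with $\Ff$ by adjunction. By (1), both functors
preserve $c$-finiteness, and this gives the second claim.

\para\label{reg} The {\em regular locus} of $\fl$ in $\fg$ is the open set
\[
\fl_r=\{x\in\fl:\ \det(\ad x|\,\fg/\fl)\neq0\}.
\]
{\em Every coset of $Z(\fl)$ in $\fl$ meets $\fl_r$.} Indeed, let
$z\in Z(\fl)$ be a semisimple element with centralizer $\fl$. For any
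$x\in\fl$, the determinant of $\ad(x+tz)$ on $\fg/\fl$ is a polynomial in $t$
with leading coefficient $\det(\ad z|\,\fg/\fl)\ne0$.

\para\label{local} {\bf Lemma} (\cite{Gi}; compare \cite[2.7]{Lu1},
\cite[4.3]{Mi}, \cite{Zh}).

(a) The action map $a:G\times\fl_r\to\fg$ is smooth, and it restricts to an
isomorphism $U\times\fl_r\cong\fl_r+\fu$.

(b) For any sheaf $\Aa\in\fm_G(\fg)$, the restriction of $\Res_\fp^\fg\Aa$ to
$\fl_r$ is $e^\circ\Aa$, where $e:\fl_r\hookrightarrow\fg$. This is a sheaf,
and its support is $\fl_r\cap\supp\Aa$.

\pf (a) The differential of $a$ at $(1,x)$ is $(\xi,y)\mapsto[\xi,x]+y$.
As $\ad x$ is invertible on $\fg/\fl$, it maps $\fg\oplus\fl$ onto $\fg$, and
it maps $\fu\oplus\fl$ bijectively to $\fp$. By equivariance, $a$ is smooth
and $U\times\fl_r\to\fl_r+\fu$ is an \'etale map over $\fl_r$. It remains to
see that the second map is bijective.

The orbit ${}^Ux$ is open in $x+\fu$. It is also closed, like every orbit of a
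unipotent group on an affine variety, so ${}^Ux=x+\fu$. The stabilizer of $x$
in $U$ is finite. It is normalized, hence centralized, by the connected center
of $L$, so it lies in $L\cap U=1$.

(b) Equivariance gives $a^\circ\Aa\cong\Oo_G\boxtimes e^\circ\Aa$. Since $a$
is smooth, $e^\circ\Aa$ is a sheaf with support $\fl_r\cap\supp\Aa$. Now pull
back further to $U\times\fl_r\cong\pi^{-1}(\fl_r)$. On this set $\pi$ is the
second projection, and
\[
i^!\Aa=i^\circ\Aa[-\dim U]\cong\Oo_U[-\dim U]\boxtimes e^\circ\Aa .
\]
As $U$ is an affine space, the direct image of the first factor to a point is
$\Oo_{\rm pt}$.

\para\label{exact} {\bf Proposition.}

(a) If $\Aa\in D^\ch_G(\fg)$ is a sheaf, then $\Res_\fp^\fg\Aa$ is a sheaf.
Thus restriction is exact on $D^\ch_G(\fg)$.

(b) If $\Bb\in D^\ch_L(\fl)$ is a sheaf, then $H^n\Ind_\fp^\fg\Bb=0$ for $n>0$.

\pf (a) Let $n\neq0$ and $S=\supp H^n\Res_\fp^\fg\Aa$. By (\ref{four}) and
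(\ref{center}), $S$ is a union of cosets of $Z(\fl)$. By (\ref{local}), it does
not meet $\fl_r$. So it is empty by (\ref{reg}).

(b) The truncation $\Tt=\tau_{>0}\Ind_\fp^\fg\Bb$ lies in $D_G^\ch(\fg)$ by
(\ref{four}). By (a), $\Res_\fp^\fg\Tt$ lives in positive degrees, so
\[
\Hom(\Ind_\fp^\fg\Bb,\Tt)=\Hom(\Bb,\Res_\fp^\fg\Tt)=0 .
\]
The canonical map $\Ind_\fp^\fg\Bb\to\Tt$ is therefore zero, and $\Tt=0$.

\section{Cuspidal and admissible sheaves}

\para Following \cite{Lu3} and \cite[4.6, 5.1]{Mi}, call an irreducible sheaf
$\Cc\in\fm_L(\fl)$ {\em cuspidal} if

(i) $\Res_\fq^\fl\Cc=0$ for all parabolic subalgebras $\fq\ne\fl$ of $\fl$, and

(ii) $\Cc=\Ll\boxtimes\Bb$ on $Z(\fl)\oplus[\fl,\fl]$, with $\Ll$ an
exponential.

\noindent A sheaf on $\fg$ is {\em admissible} if it is a constituent of
$\Ind_\fp^\fg\Cc$ for some $\fp$ and some cuspidal $\Cc$.

\para\label{main} {\bf Theorem.} For an irreducible sheaf
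$\Aa\in\fm_G(\fg)$ the following are equivalent:

(a) $\Aa$ is a character sheaf;

(b) $\Aa$ is the Fourier transform of an orbital sheaf;

(c) $\Aa$ is admissible.

\medskip

The equivalence of (a) and (b) is (\ref{orb}), since $x\mapsto-x$ preserves
orbital sheaves. We prove (a)$\Rightarrow$(c) in (\ref{hard}) and
(c)$\Rightarrow$(a) in (\ref{easy}).

\para\label{hard} {\bf Character sheaves are admissible.} Let $\Aa$ be a
character sheaf. Since $\Res_\fg^\fg\Aa=\Aa$, there is a minimal parabolic
subalgebra $\fp$ among those with $\Res_\fp^\fg\Aa\ne0$. By (\ref{exact}a) this
restriction is a sheaf. Choose an irreducible subsheaf
\[
\Cc\subseteq\Res_\fp^\fg\Aa .
\]
It is a character sheaf by (\ref{four}), so it satisfies (ii) by
(\ref{center}). For a parabolic $\fq\neq\fl$ of $\fl$, the exactness
(\ref{exact}a) on $\fl$, formula (2) and the minimality of $\fp$ give
\[
\Res_\fq^\fl\Cc\ \subseteq\ \Res_\fq^\fl\Res_\fp^\fg\Aa
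\ \cong\ \Res_{\fq+\fu}^\fg\Aa=0 .
\]
So $\Cc$ is cuspidal. By adjunction and (\ref{exact}b),
\[
0\ne\Hom(\Cc,\Res_\fp^\fg\Aa)=\Hom(\Ind_\fp^\fg\Cc,\Aa)
=\Hom(H^0\Ind_\fp^\fg\Cc,\Aa).
\]
Being irreducible, $\Aa$ is a quotient of $H^0\Ind_\fp^\fg\Cc$.

\para\label{cusp} {\bf Lemma} (\cite{Lu1}, \cite[4.4]{Mi}). A sheaf
$\Kk\in\fm_L(\fl)$ which satisfies (i) is supported in $Z(\fl)+\Nn_\fl$.

\pf Let $x\in\supp\Kk$ have semisimple part $s$. The centralizer $\fl'$ of $s$
in $\fl$ is a Levi factor of some parabolic $\fq$ of $\fl$. On $\fl/\fl'$ the
operators $\ad x$ and $\ad s$ have the same eigenvalues, so $x$ lies in the
regular locus of $\fl'$ in $\fl$. By (\ref{local}b), $\Res_\fq^\fl\Kk\ne0$.
Hence $\fq=\fl$, that is, $s\in Z(\fl)$.

\para\label{easy} {\bf Admissible sheaves are character sheaves.} Let $\Cc$ be
cuspidal on $\fl$. By (ii), $\Ff\Cc$ is supported in $s+[\fl,\fl]$ for some
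$s\in Z(\fl)$. By (\ref{four}) it satisfies (i), so by (\ref{cusp}) it is
supported in $s+\Nn_\fl$. The function $c$ is constant on this set, so
$\Cc\in D_L^\ch(\fl)$. By (\ref{four}), $\Ind_\fp^\fg\Cc\in D_G^\ch(\fg)$. This
completes the proof of the theorem.

\section{An application to semisimplicity}

The statements of this section are known (see \cite{Lu2,Gi} and
\cite[5.2, 7.3, 7.4]{Mi}), and they were not used above. We show that they too
follow from (\ref{reg}), without nearby cycles or the decomposition theorem.

We need two more standard facts. First, Verdier duality $\mathbb D$ commutes
with $\Ind_\fp^\fg$, which is built from smooth pull-backs and proper direct
images. It also commutes with $\Ff$ up to $x\mapsto-x$, so it preserves
$D^\ch$. Second, semisimplicity of sheaves is preserved by minimal extension,
by $f^\circ$ for smooth $f$, and by $f_*$ for finite $f$. (The last two
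operations commute with minimal extension. This reduces the claim to
connections, where it is the argument of Clifford and Maschke.)

\para {\bf Theorem.} Let $\Aa$ and $\Bb$ be character sheaves on $\fg$ and
$\fl$.

(a) $\Res_\fp^\fg\Aa$ and $\Ind_\fp^\fg\Bb$ are semisimple sheaves. Up to
isomorphism they are the same for all $\fp$ with Levi factor $\fl$.

(b) $\Aa$ is a direct summand of a sheaf induced from a cuspidal sheaf.

\pf For any sheaf $\Kk\in D_G^\ch(\fg)$, no constituent of $\Res_\fp^\fg\Kk$
is supported outside $\fl_r$, by (\ref{four}), (\ref{center}) and (\ref{reg}).
With (\ref{local}) and (\ref{exact}a) this shows that, functorially in $\Kk$,
\[
\Res_\fp^\fg\Kk\ \text{ is the minimal extension of }\ e^\circ\Kk. \tag{3}
\]
This description does not involve $\fp$. The sheaf
$a^\circ\Aa=\Oo_G\boxtimes e^\circ\Aa$ is semisimple, hence so are
$e^\circ\Aa$ and $\Res_\fp^\fg\Aa$. By (\ref{exact}b) and duality, induction
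takes sheaves in $D_L^\ch(\fl)$ to sheaves. On these abelian categories it is
left adjoint to the functor (3), so it does not depend on $\fp$ either.

Next let $\Mm=\Ind_\fp^\fg\Cc$ with $\Cc$ cuspidal, and let $\Omega$ be the
open set ${}^G\fl_r$. By adjunction, an irreducible quotient of $\Mm$ is not
killed by $\Res_\fp^\fg$, so by (3) its support meets $\Omega$. The same holds
for the irreducible quotients of $\mathbb D\Mm=\Ind_\fp^\fg\mathbb D\Cc$. Thus
$\Mm$ is the minimal extension of $\Mm|\Omega$.

Now $\Mm$ is the direct image, under the proper map $\mu:G\times_P\fp\to\fg$,
of an irreducible sheaf with support $Y=G\times_P(\supp\Cc+\fu)$. Suppose that
$x\in\supp\Cc$, $y\in\fu$ and $x+y\in\Omega$. The eigenvalue $0$ of
$\ad(x+y)$ on $\fg$ then has multiplicity at most $\dim\fl$. As in (1), the
operator $\ad x$ has the same characteristic polynomial, and it is nilpotent
on $\fl$ by (\ref{cusp}). Hence $x\in\fl_r$. So $Y\cap\mu^{-1}\Omega$ lies in
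$G\times_P(\fl_r+\fu)\cong G\times_L\fl_r$, where $\mu$ is \'etale by
(\ref{local}a). The proper map $Y\cap\mu^{-1}\Omega\to\Omega$ is therefore
finite. It follows that $\Mm|\Omega$ is semisimple, and then so is $\Mm$.

Together with (\ref{main}) this proves (b). Finally, by (b) on $\fl$, the
sheaf $\Bb$ is a summand of $\Ind_\fq^\fl\Cc'$ for some cuspidal $\Cc'$. By the
adjoint of (2), $\Ind_\fp^\fg\Bb$ is a summand of the semisimple sheaf
$\Ind_{\fq+\fu}^\fg\Cc'$.

\end{document}
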